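\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{A Pfaffian approach to spreads of singular lines in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $h$ be an alternating trilinear form on an $8$-dimensional vector space $V$ over a field $\KK$. Cardinali, Giuzzi and Pasini proved that the singular lines of $h$ do not form a spread of $\PG(V)$ if $\KK$ is perfect, has cohomological dimension at most $1$, and every cubic form in $8$ variables over $\KK$ has a non-trivial zero. Their proof rests on the classification of trivectors in dimension $7$ and on a large machine computation. We give a short proof which uses only Pfaffians and unique factorization of polynomials. It shows that, over any field, a spread of singular lines yields a cubic form in $9$ variables with no non-trivial zero. Thus the first two hypotheses can be dropped, and $8$ can be replaced by $9$ in the third. An example shows that it cannot be replaced by $10$.
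\end{abstract}
\noindent
{\bfseries Keywords:} Alternating form; Singular line; Line-spread; Pfaffian; Cubic form.
\par\noindent
{\bfseries MSC:} 15A75; 14M15; 11E76.

\section{Introduction}

\subsection{Hyperplanes of $3$-Grassmannians and their upper radicals}

Let $V$ be a vector space of finite dimension $n>3$ over a field $\KK$, and let $\cG_3(V)$ be the Grassmannian of its $3$-subspaces, regarded as a point-line geometry. By a theorem of Shult \cite{Shult}, the hyperplanes of $\cG_3(V)$ are exactly the sets
\[H=\{X\leq V~\colon~\dim X=3,\ h \text{ vanishes identically on } X\},\]
where $h$ is a non-zero alternating trilinear form on $V$. We say that $h$ \emph{defines} $H$. The reader may take this description as the definition of a hyperplane.

The \emph{upper radical} $R^\uparrow(H)$ consists of the $2$-subspaces $L$ of $V$ such that every $3$-subspace containing $L$ lies in $H$. Its members are the \emph{singular lines} of $h$, namely the lines $\langle u,v\rangle$ of $\PG(V)$ with $h(u,v,w)=0$ for all $w\in V$.

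For $v\in V$ let $h_v$ be the alternating bilinear form $h(v,\cdot,\cdot)$. Its radical $\Rad(h_v)$ contains $v$ and has even codimension. If $v\neq 0$, a line through $\langle v\rangle$ is singular precisely when it lies in $\Rad(h_v)$. A \emph{spread} of $\PG(V)$ is a set of lines which partitions the points. Therefore
\begin{equation}\label{spread}
R^\uparrow(H)\text{ is a spread}\quad\Longleftrightarrow\quad \dim\Rad(h_v)=2\ \text{ for all } v\in V\setminus\{0\}.
\end{equation}

\subsection{The problem considered here}

When $n$ is even, the singular lines cover $\PG(V)$. Draisma and Shaw \cite{DS14} asked whether they can do so without overlapping.

\begin{problem}\label{Prob}
For which even $n$ and which fields $\KK$ does $\cG_3(V)$ have a hyperplane whose upper radical is a spread?
\end{problem}

They found examples with $n=6$ over all finite fields, and they left the case $n=8$ open even for algebraically closed fields \cite[Remark 9]{DS14}.

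\subsection{Answers}

By a \emph{cubic form} over $\KK$ we mean a homogeneous polynomial of degree $3$ with coefficients in $\KK$. A form in $m$ variables is \emph{isotropic} if it has a zero in $\KK^m\setminus\{0\}$, and \emph{anisotropic} otherwise. The main result of Cardinali, Giuzzi and Pasini on Problem~\ref{Prob} is the following.

\begin{theorem}[{\cite[Theorem 1.6]{CGP}}]\label{CGP}
Suppose that $n=8$, that $\KK$ is perfect of cohomological dimension at most $1$, and that all cubic forms in $8$ variables over $\KK$ are isotropic. Then no hyperplane of $\cG_3(V)$ has a spread as its upper radical.
\end{theorem}

The only earlier proof known to us is the one in \cite{CGP}. It applies the classification of Cohen and Helminck \cite{CH88} to the restrictions of $h$ to the hyperplanes of $V$, and brings $h$ to a normal form. A cubic form is then found by factoring a discriminant with a computer algebra system.

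In Section~\ref{proof 1} we shall prove the next theorem without any classification, normal form or machine computation.

\begin{theorem}\label{main 1}
Let $n=8$ and let $\KK$ be any field. If $R^\uparrow(H)$ is a spread for some hyperplane $H$ of $\cG_3(V)$, then there is an anisotropic cubic form in $9$ variables over $\KK$.
\end{theorem}

Setting one variable equal to $0$ gives an anisotropic cubic form in $8$ variables. Hence Theorem~\ref{main 1} implies Theorem~\ref{CGP}, and the assumptions that $\KK$ is perfect and of cohomological dimension at most $1$ are not needed.

The idea is as follows. The Pl\"ucker coordinates of the singular line through $\langle x\rangle$ are Pfaffians of degree $3$ in $x$. They can be written as $x\wedge Q(x)$, with $Q$ quadratic. Recomputing them from another point $\langle tx+Q(x)\rangle$ of the same line multiplies them by a scalar. That scalar is the required cubic form.

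\begin{note}
The model for our argument is the treatment of odd $n$ by Draisma and Shaw \cite[Theorem 3.2]{DS10}. There the maximal Pfaffians of $h_x$ form a vector $f(x)x$, and the non-trivial zeros of $f$ give singular lines. The formula $x\wedge Q(x)$ is the counterpart of this for even $n$. It also has a precedent in complex geometry, where a congruence of lines of order one is described by a twisted vector field; see Peskine \cite[Remark 3.4]{Peskine}. The congruences arising from trilinear forms are studied by De Poi, Faenzi, Mezzetti and Ranestad \cite{DFMR}. The step we add is the substitution of $tx+Q(x)$ for $x$.
\end{note}

Spreads of singular lines do occur in dimension $8$, as we shall see in Section~\ref{construction}.

\begin{prop}\label{example}
Let $n=8$ and suppose that there is a division algebra of dimension $9$ over $\KK$ with centre $\KK$. Then $R^\uparrow(H)$ is a spread for some hyperplane $H$ of $\cG_3(V)$.
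\end{prop}

\begin{note}
Such an algebra exists over the $p$-adic field $\QQ_p$ (see \cite[Chapter 17]{Pierce}), while all cubic forms in $10$ variables over $\QQ_p$ are isotropic (Lewis \cite{Lewis}). So the number $9$ in Theorem~\ref{main 1} is best possible. It also follows that the conjecture in \cite{CGP}, which predicts that no such spread exists for even $n\geq 8$, needs some restriction on the field.
\end{note}

The second result of \cite{CGP} on Problem~\ref{Prob} concerns finite fields. For completeness we prove it in Section~\ref{proof 2}, by a shortened version of the original divisibility argument.

\begin{theorem}[{\cite[Theorem 1.7]{CGP}}]\label{main 2}
If $\KK$ is finite and $n\equiv 4\pmod 6$, then no hyperplane of $\cG_3(V)$ has a spread as its upper radical.
\end{theorem}

\section{Preliminary results}

The two lemmas of this section are standard and hold in every characteristic.

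\subsection{Notation}

We write $e_1,\ldots,e_8$ for the standard basis of $\KK^8$. Put $S:=\KK[x_1,\ldots,x_8]$, where the $x_i$ are indeterminates, and $x:=\sum_i x_ie_i\in S^8$. The \emph{coordinates} of a bivector $\Omega=\sum_{i<j}\Omega_{ij}\,e_i\wedge e_j$ are the coefficients $\Omega_{ij}$. A vector or bivector with polynomial coordinates is \emph{homogeneous of degree $d$} if all its non-zero coordinates are. Recall that every divisor of a non-zero homogeneous polynomial is homogeneous.

\subsection{Pfaffians and radicals}

Let $\FF$ be a field and let $\beta$ be an alternating bilinear form on $\FF^8$, with Gram matrix $B$. For $i<j$ let $B^{ij}$ be the $6\times 6$ matrix obtained from $B$ by deleting the rows and columns with indices $i$ and $j$. Put
\[\pi(\beta):=\sum_{i<j}(-1)^{i+j}\Pf(B^{ij})\,e_i\wedge e_j.\]
The coordinates of $\pi(\beta)$ are cubic forms in the entries of $B$.

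\begin{lemma}\label{pfaffian}
If $\dim\Rad(\beta)>2$, then $\pi(\beta)=0$. If $\dim\Rad(\beta)=2$, then $\pi(\beta)$ spans the $1$-dimensional space $\bigwedge^2\Rad(\beta)$.
\end{lemma}
\begin{proof}
In the first case $B$ has rank less than $6$, so every $B^{ij}$ is singular.

In the second case, six of the vectors $e_i$ span a complement of $\Rad(\beta)$. The form $\beta$ is non-degenerate on this complement, so $\pi(\beta)\neq 0$. Let $C$ be the alternating matrix having the coordinates of $\pi(\beta)$ above its diagonal. The row expansion of the Pfaffian gives $BC=\Pf(B)I$, and here $\Pf(B)=0$. Thus the columns of $C$ lie in $\Rad(\beta)$, which means that $\pi(\beta)\in\bigwedge^2\Rad(\beta)$.
\end{proof}

\subsection{Division by the vector $x$}

The next lemma is an instance of the exactness of the Koszul complex. We include a direct proof.

\begin{lemma}\label{koszul}
Let $\Omega\in\bigwedge^2S^8$ be non-zero and homogeneous of degree $d$, with $x\wedge\Omega=0$. Then $\Omega=x\wedge Q$ for a non-zero $Q\in S^8$, homogeneous of degree $d-1\geq 0$.
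\end{lemma}
\begin{proof}
For $1<j<k$, the coefficient of $e_1\wedge e_j\wedge e_k$ in $x\wedge\Omega$ vanishes, so
\begin{equation}\label{relation}
x_1\Omega_{jk}=x_j\Omega_{1k}-x_k\Omega_{1j}.
\end{equation}
Let $a_j$ be obtained from $\Omega_{1j}$ by setting $x_1=0$. Then $x_ja_k=x_ka_j$ for all $j,k>1$. Hence $x_j$ divides $a_j$, and the quotient does not depend on $j$. Call it $-Q_1$. We now have $\Omega_{1j}=x_1Q_j-x_jQ_1$ for suitable $Q_2,\ldots,Q_8\in S$. Substituting in \eqref{relation} and cancelling $x_1$, we get $\Omega_{jk}=x_jQ_k-x_kQ_j$. So $\Omega=x\wedge Q$ with $Q=\sum_iQ_ie_i$. This remains true when $Q$ is replaced by its component of degree $d-1$, which is therefore non-zero.
\end{proof}

\section{A construction}\label{construction}

This section is not needed for the proofs of the theorems. The form we use is a twisted version of the familiar invariant trilinear form of $\mathfrak{sl}_3$; compare the remarks at the end of \cite[Section 3]{DS10}.

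\begin{proof}[Proof of Proposition~\ref{example}]
Let $D$ be the given algebra and $\Trd$ its reduced trace. The bilinear form $(a,b)\mapsto\Trd(ab)$ is symmetric and non-degenerate, since over a splitting field it becomes the trace form on $3\times 3$ matrices. Put
\[h(a,b,c):=\Trd((ab-ba)c).\]
This expression is invariant under cyclic permutations of $a,b,c$, and it vanishes if $a=b$ or $a\in\KK$. So it induces an alternating trilinear form on the $8$-dimensional space $V=D/\KK$.

For $a\in D\setminus\KK$ we have $\Rad(h_{a+\KK})=Z/\KK$, where $Z$ is the centralizer of $a$ in $D$. As $Z$ is a division subalgebra of $D$, its dimension divides $9$. Moreover $\KK\neq Z\neq D$, whence $\dim Z=3$. The conclusion follows from \eqref{spread}.
\end{proof}

\section{Proof of Theorem~\ref{main 1}}\label{proof 1}

Identify $V$ with $\KK^8$, let $h$ define $H$, and assume that $R^\uparrow(H)$ is a spread. Let $t$ be a further indeterminate and let $\FF$ be the field of fractions of $S[t]$. Extend $h$ to $\FF^8$ by trilinearity and put
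\[P(u):=\pi(h_u)\qquad (u\in\FF^8).\]
The coordinates of $P(u)$ are cubic forms in $u$ with coefficients in $\KK$. By \eqref{spread} and Lemma~\ref{pfaffian},
\begin{equation}\label{nonzero}
P(v)\neq 0\quad\text{for all } v\in\KK^8\setminus\{0\}.
\end{equation}
For every $u\in\FF^8$ the radical of $h_u$ in $\FF^8$ is non-zero and has even dimension. So Lemma~\ref{pfaffian} also shows that
\begin{equation}\label{dichotomy}
\text{either } P(u)=0,\quad\text{or } \dim\Rad(h_u)=2 \text{ and } P(u) \text{ spans } {\textstyle\bigwedge^2}\Rad(h_u).
\end{equation}

\subsection{A second point on the generic singular line}

\begin{lemma}\label{quadratic}
The coordinates of $P(x)$ have no non-constant common divisor, and $P(x)=x\wedge Q(x)$ for some $Q\in S^8$, homogeneous of degree $2$.
\end{lemma}
\begin{proof}
By \eqref{nonzero} we have $P(x)\neq 0$. Since $x\in\Rad(h_x)$, it follows from \eqref{dichotomy} that $x\wedge P(x)=0$. Let $g\in S$ be a greatest common divisor of the coordinates of $P(x)$. Lemma~\ref{koszul}, applied to $P(x)/g$, gives
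\[P(x)=g(x)\cdot x\wedge Q(x),\qquad \deg g+\deg Q=2,\]
with $g$ and $Q$ non-zero and homogeneous. If $\deg g=1$, then $g$ vanishes at a non-zero vector of $\KK^8$, and so does $P$. If $\deg g=2$, then $Q$ is a constant vector $c\in\KK^8\setminus\{0\}$, and $P(c)=g(c)\cdot c\wedge c=0$. Both cases contradict \eqref{nonzero}. Hence $g$ is constant, and we may take $g=1$.
\end{proof}

\subsection{End of the proof}

By \eqref{dichotomy} and Lemma~\ref{quadratic}, the vectors $x$ and $Q(x)$ form a basis of $L:=\Rad(h_x)$. In particular $h(x,Q(x),\cdot)=0$. Hence $L\subseteq\Rad(h_y)$ for every $y\in L$, and \eqref{dichotomy} shows that $P(y)\in\bigwedge^2L=\FF\cdot P(x)$. Taking $y=tx+Q(x)$, we obtain
\begin{equation}\label{key}
P\bigl(tx+Q(x)\bigr)=N(t,x)\,P(x)
\end{equation}
for some $N\in\FF$.

The left side of \eqref{key} has coordinates in $S[t]$. So, if $N$ is written in lowest terms, its denominator divides every coordinate of $P(x)$. It therefore lies in $S$, and it is constant by Lemma~\ref{quadratic}. Thus $N\in S[t]$. Comparing the coefficients of $t^3$ in \eqref{key}, we see that $t^3$ has coefficient $1$ in $N$. The left side of \eqref{key} is homogeneous of degree $6$ in $t,x_1,\ldots,x_8$, while $P(x)$ is homogeneous of degree $3$. Consequently $N$ is a cubic form in these $9$ variables, and $N(t,0)=t^3$.

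Now suppose that $N(\tau,v)=0$, with $\tau\in\KK$ and $v\in\KK^8$. Evaluating the polynomial identity \eqref{key} at $(\tau,v)$ gives $P(\tau v+Q(v))=0$. By \eqref{nonzero}, $Q(v)=-\tau v$. But then
\[P(v)=v\wedge Q(v)=0,\]
so $v=0$, again by \eqref{nonzero}. Finally $\tau^3=N(\tau,0)=0$. Hence $N$ is anisotropic. This proves Theorem~\ref{main 1}, and with it Theorem~\ref{CGP}. \qed

\section{Proof of Theorem~\ref{main 2}}\label{proof 2}

Let $|\KK|=q$, let $h$ define $H$, and assume that $R^\uparrow(H)$ is a spread. We count the triples $(u,v,w)\in V^3$ with $h(u,v,w)=1$. Such a triple is obtained by choosing $u\neq0$, then $v\notin\Rad(h_u)$, and then $w$ in an affine hyperplane. By \eqref{spread}, their number is
\[(q^n-1)(q^n-q^2)q^{n-1}.\]
Each of them is a basis of a $3$-subspace not in $H$, and every such subspace contains exactly $|\SL(3,q)|$ of them. Since $q^3-1$ divides $|\SL(3,q)|$ and is prime to $q$, it divides $(q^n-1)(q^{n-2}-1)$. However $n\equiv1\pmod 3$, so
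\[(q^n-1)(q^{n-2}-1)\equiv(q-1)(q^2-1)\pmod{q^3-1}.\]
This is a contradiction, because $0<(q-1)(q^2-1)<q^3-1$. \qed

\end{document}
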